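\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\def\d{{\mathrm{d}}}
\def\C{{\mathcal{C}}}
\def\D{{\mathcal{D}}}
\def\R{{\mathbb{R}}}

\begin{document}
\begin{titlepage}

\begin{center}
{\Large\textbf{The Fokker-Planck equation, and the interacting
fields that remain uncorrelated}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 2 cm

\begin{abstract}
\noindent Random fields on a finite or infinite lattice are
considered, evolving by a local Fokker-Planck equation with
arbitrary smooth drift and noise. The equation is supposed to
preserve a continuous, possibly time-dependent family of
uncorrelated states, in which the density can be chosen separately
at each site. It is proved that if every site influences another
site and is influenced by one, then a change of variable at each
site makes the densities Gaussian and the equation linear. The
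form of the densities is not assumed, and the converse holds. As a
result, no choice of noise gives a nonlinear reaction-diffusion
field such a family. The stationary kinks that these families can
contain are determined, and exact single, double, and travelling
kinks are obtained.
\end{abstract}
\begin{center} {\textbf{PACS numbers:}} 05.40.-a, 02.50.Ga
\end{center}
\end{titlepage}

\section{Introduction}
The probability density of a Markov process with a local evolution
obeys a Fokker-Planck equation \cite{Paw}. With many variables,
such as the values of a field at the sites of a lattice, this
equation can rarely be solved, and a common remedy is to treat the
variables as independent. In \cite{AK}, Aghamohammadi and Khorrami
argued that a noiseless field with a local drift does remain
uncorrelated if it starts so. They then used a mean-field
approximation to obtain kinks. Their argument examines only the
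first time derivative of the correlations, and its conclusion
fails for the diffusion equation, as will be seen in section 2. So
it remains to find which interacting fields, with or without
noise, stay uncorrelated.

Answers are known when the densities or the dynamics are
restricted in advance. Products of Poisson distributions are
preserved by first-order reactions \cite{GC}. Anderson, Schnoerr,
and Yuan found the exact condition for a mass-action network to
have a time-dependent product Poisson solution, and showed that
the rate equation is linear along that solution \cite{ASY}.
Stationary product measures have been characterized for particular
classes of processes \cite{BW,OO}, and recently for conservative
processes whose generator preserves quadratic polynomials
\cite{FGHS}. Diffusions whose density follows a prescribed
exponential family are constructed in \cite{BP}. Separable
Fokker-Planck equations in three variables, with a constant
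diagonal diffusion matrix, are classified in \cite{Zh}. For a
given linear transformation, the Darmois-Skitovich theorem says
that independence can survive mixing only for Gaussian variables
\cite{KLR}. Coherent states have a similar characterization in
quantum mechanics \cite{AFLP}.

Here the densities, the drift, and the noise are all left unknown.
The noise may be multiplicative, correlated between sites,
degenerate, or absent. What is required is that the mean-field
description be exact on a family of states whose one-site
densities can be varied separately. It is shown that, once every
site both affects and feels other sites, the only possibility is
an Ornstein-Uhlenbeck process, seen through a change of variable
at each site. In particular the family has just one parameter per
site, and these parameters obey a linear equation. To my knowledge
no such classification has been given before. The result concerns
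one real variable per site, so it applies to continuum fields
through their lattice versions.

The paper is arranged as follows. Section 2 contains the
identities satisfied by uncorrelated solutions, and disposes of
the case in which all uncorrelated states are preserved. In
section 3 the classification is stated and proved. In section 4 it
is applied to kinks, and examples are given that show the role of
its hypotheses.

\section{The Fokker-Planck equation}
Consider a finite or countable set of sites. At site $k$ there is
a variable $x_k$, with values in an open interval $I_k$. For
$0\leq t<\tau$ the evolution is generated by
\begin{equation}\label{L}
L=\sum_{i,j}a_{ij}(t,x)\,\partial_i\partial_j
+\sum_i b_i(t,x)\,\partial_i.
\end{equation}
The coefficients are smooth, and the matrix $a$ is symmetric and
positive semi-definite. In \cite{AK}, $b$ and $a$ are denoted by
$f_{(1)}$ and $f_{(2)}$. Locality means that each coefficient
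depends on finitely many variables, and that each site occurs, as
an index or as an argument, in only finitely many nonzero
coefficients. For finitely many sites the Fokker-Planck equation
is
\begin{equation}\label{FP}
\frac{\partial\psi}{\partial t}=-\sum_i\partial_i(b_i\,\psi)
+\sum_{i,j}\partial_i\partial_j(a_{ij}\,\psi).
\end{equation}
For any number of sites it is understood as
\begin{equation}\label{weak}
\frac{\d}{\d t}\langle f\rangle=\langle Lf\rangle,
\end{equation}
for all smooth compactly supported functions $f$ of finitely many
variables, each term of $Lf$ being integrable. No boundary
conditions are imposed.

A state is called \emph{uncorrelated} if it is a product
$\psi=\prod_k p_k(x_k)$ of smooth, strictly positive probability
densities. An \emph{uncorrelated solution} is a solution of
(\ref{weak}) by such states, in which each $p_k$ is smooth in
$(t,x_k)$, and continuously differentiable in $t$ as an element of
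$L^1(I_k)$. Put
\begin{equation}
s_k:=\frac{p_k'}{p_k},\qquad r_k:=\frac{\dot p_k}{p_k},
\end{equation}
where a prime and a dot denote derivatives with respect to the
site variable and the time. The mean of $r_k$ with respect to
$p_k$ is zero.

Two identities will be used. Taking $f$ to depend on $x_k$ alone
gives, in the sense of distributions,
\begin{equation}\label{marg}
p_k\,r_k=(\bar a_{kk}\,p_k)''-(\bar b_k\,p_k)',
\end{equation}
where the bar is the average over the other variables. So $r_k$ is
determined by the state and the time. Next, the right-hand side of
(\ref{FP}) divided by $\psi$ is
\begin{equation}\label{R}
R=\sum_{i,j}a_{ij}\,s_i\,s_j+\sum_i a_{ii}\,s_i'
+\sum_i\beta_i\,s_i+\gamma,
\end{equation}
where
\begin{equation}
\beta_i:=2\sum_j\partial_ja_{ij}-b_i,\qquad
\gamma:=\sum_{i,j}\partial_i\partial_ja_{ij}-\sum_i\partial_ib_i.
\end{equation}
The left-hand side divided by $\psi$ is $\sum_k r_k$. Therefore
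\begin{equation}\label{key}
\partial_kR=r_k'(x_k).
\end{equation}
For infinitely many sites $R$ is a formal sum, but $\partial_kR$
has finitely many terms and (\ref{key}) still holds. To see this,
take a finite set of sites containing $k$, and all indices and
arguments of the coefficients in which $k$ occurs. The marginal on
this set satisfies (\ref{FP}) with coefficients averaged over the
outside variables. The averaging does not affect the coefficients
in which $k$ occurs. After division by the marginal density, the
other terms do not contain $x_k$, and $\partial_k$ removes them.

For $j\ne k$, the dependence of $\partial_kR$ on the factor $p_j$
is
\begin{equation}\label{pj}
\partial_kR=(\partial_ka_{jj})\,\frac{p_j''}{p_j}
+V\,\frac{p_j'}{p_j}+W,\qquad
V=\partial_k\Big(2\sum_{l\ne j}a_{jl}\,s_l+\beta_j\Big),
\end{equation}
where neither $V$ nor $W$ involves $p_j$.

A change of variables $x_k\to y_k(t,x_k)$ preserves the form of
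all these equations, with
\begin{equation}\label{change}
a_{ij}\to a_{ij}\,y_i'\,y_j',\qquad b_i\to(\partial_t+L)\,y_i.
\end{equation}
If $y_k$ does not depend on $t$, then $r_k$ is unchanged.

One cannot ask an interacting field to keep all uncorrelated
states uncorrelated. (The quantum counterpart of this fact is in
\cite{Durt}.) Suppose that at some time (\ref{key}) holds for one
state, and for all states obtained from it by multiplying finitely
many factors by $e^w$, with $w$ smooth and compactly supported,
and normalizing. Such a modification gives $p_j'/p_j$ and
$p_j''/p_j$ arbitrary values at one point, and leaves them
unchanged at another. Since (\ref{pj}) does not depend on $x_j$,
both $\partial_ka_{jj}$ and $V$ vanish. But $V$ contains the term
$2\,a_{jk}\,s_k'$, and $s_k'$ is arbitrary too. So $a$ is
diagonal, and then $V=-\partial_kb_j$. Thus at that time $L$ is a
sum of one-site generators.

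Locality of the drift does not suffice in the continuum either.
Let a field on the line obey $\partial_t\rho=\partial_\xi^2\rho$
without noise, and start it from white noise. Its covariance is
\begin{equation}
\langle\rho(\xi)\,\rho(\eta)\rangle
=\frac{1}{\sqrt{8\pi t}}\,
\exp\left[-\frac{(\xi-\eta)^2}{8t}\right].
\end{equation}
For $\xi\ne\eta$ all time derivatives vanish at $t=0$, in
agreement with the calculation in \cite{AK}. Yet the covariance is
positive for every $t>0$.

\section{Random fields that remain uncorrelated}
One is thus led to smaller families of states. For each $t$ let
$\C(t)$ be a nonempty set of uncorrelated states, and let $M_k(t)$
be the set of their $k$'th factors. The family $\C$ is called a
\emph{closure} if it has the following properties.
\begin{itemize}
\item[(C1)] Replacing the $k$'th factor of a member of $\C(t)$ by
any element of $M_k(t)$ gives a member of $\C(t)$.
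\item[(C2)] For each $t_0$, every member of $\C(t_0)$ is the
initial value of an uncorrelated solution that lies in $\C(t)$ for
$t_0\leq t<\tau$.
\item[(C3)] Each $M_k(t)$ is connected, in the topology of locally
uniform convergence of densities and their first two derivatives.
\end{itemize}
The sets $M_k(t)$ may depend on any number of parameters, finite
or infinite.

Site $j$ \emph{influences} site $k\ne j$ at time $t$ if two
members of $\C(t)$ that differ only at $j$ have different $r_k$.
The closure is \emph{coupled} if, at every time, each site
influences some site and is influenced by some site. For a
time-independent, translation-invariant equation and closure, this
fails only if no site influences any other.

The main result is the following.

\begin{quote}
\emph{If the equation has a coupled closure, there are increasing
diffeomorphisms $y_k(t,\cdot):I_k\to\R$ such that, in the
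variables $y_k$, every element of $M_k(t)$ is a Gaussian of unit
variance, and
\begin{equation}\label{OU}
a_{ij}=a_{ij}(t),\qquad b_i=\sum_jK_{ij}(t)\,y_j+h_i(t),\qquad
K+K^{\mathrm{T}}+2\,a=0.
\end{equation}
The means $\theta_k$ of the Gaussians satisfy
\begin{equation}\label{lin}
\dot\theta_k=\sum_jK_{kj}\,\theta_j+h_k.
\end{equation}
If $M_k$ does not depend on $t$, then $y_k$ can be taken
independent of $t$. Conversely, if (\ref{OU}) holds, every
solution of (\ref{lin}) gives an uncorrelated solution with these
Gaussian factors.}
\end{quote}

The converse is the familiar property of Ornstein-Uhlenbeck
processes. The direct part is proved in five steps.

\paragraph{Step 1. Influence gives an eigenvalue equation.}
Consider an operator $T=A\,\partial_j^2+B\,\partial_j+C$, whose
coefficients are smooth functions of $x_j$ and $t\geq t_0$. Call
it a \emph{probe} of site $j$ at $t_0$ if
\begin{equation}\label{eig}
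T\,p=\lambda_t(p)\,p\qquad\text{for all }t\geq t_0
\text{ and }p\in M_j(t),
\end{equation}
and the eigenvalue $\lambda_{t_0}$ is not constant on $M_j(t_0)$.
The probe is \emph{of first order} if $A(t_0,\cdot)=0$.

If $j$ influences $k$ at $t_0$, then $j$ has a probe in which $A$
is $\partial_ka_{jj}$, with the variables other than $x_j$ frozen.
Indeed, take two states that differ only at $j$ and have different
$r_k$. Both functions $r_k$ have zero mean with respect to the
same $p_k$, so their derivatives differ at some value of $x_k$. In
(\ref{pj}), freeze $x_k$ at that value, and the remaining
variables other than $x_j$ at arbitrary values. Take the factors
$p_l$, $l\ne j$, from a solution starting at one of the two
states. By (C1) and (C2), any element of $M_j(t)$ can be inserted
for $p_j$, and by (\ref{key}) the result does not depend on $x_j$.
This is (\ref{eig}), with $B=V$ and $C=W$.

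So in a coupled closure every site has a probe at every time. This
has three consequences.

(a) At $t_0$, the coefficients $A$ and $B$ have no common zero. At
such a zero one would have $\lambda_{t_0}(p)=C$ for all $p$.

(b) Let $U_1$ and $U_2$ be continuous functions on $I_j$. If
$U_2\,p''/p+U_1\,p'/p$ is the same function for all
$p\in M_j(t_0)$, then $U_1=U_2=0$. For otherwise, on some
interval, all these $p$ would solve one nonsingular linear
differential equation of order one or two. They would then span a
space of dimension at most two. But $\lambda_{t_0}$ is continuous
and not constant, so by (C3) it takes at least three values. Three
positive eigenfunctions with distinct eigenvalues are linearly
independent on every interval.

(c) Divide (\ref{eig}) by $p$, and differentiate in time along a
solution in $\C$. The time derivatives of $p'/p$ and $p''/p$ are
$r_j'$ and $r_j''+2\,s_j\,r_j'$. Hence, at any $t\geq t_0$,
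\begin{equation}\label{tan}
\D_p\,r_j=\dot\lambda-\dot A\,\frac{p''}{p}-\dot B\,s_j-\dot C,
\qquad \D_p:=A\,\partial_j^2+(2\,A\,s_j+B)\,\partial_j.
\end{equation}
On the right-hand side only the number $\dot\lambda$ can depend on
the factors at the other sites.

\paragraph{Step 2. Sites with a probe of first order.}
Suppose that site $k$ has a probe of first order at $t_0$. By (a),
$B(t_0,\cdot)$ has no zero. So $y=\int\d x_k/B(t_0,x_k)$ maps
$I_k$ diffeomorphically onto an interval $J$. Call $y$ the
\emph{natural variable}, and use it in place of $x_k$. Then $A=0$
and $B=1$ at $t_0$, and (\ref{eig}) shows that the elements of
$M_k(t_0)$ are
\begin{equation}\label{expo}
p^\theta(y)=\frac{\nu(y)\,e^{\theta y}}{Z(\theta)},\qquad
\theta\in\Theta.
\end{equation}
Here $\nu$ is smooth and positive, and $\Theta$, the set of
eigenvalues, is an interval of positive length. In the interior of
$\Theta$ the mean of $y$ is $m(\theta)=\d\ln Z/\d\theta$.

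Let $q$ and $\tilde q$ be two choices for the factors at the other
sites, each taken from a member of $\C(t_0)$. Since
$s_k=\theta+\nu'/\nu$, the expression $\partial_yR$ is a
polynomial of degree at most two in $\theta$. The coefficient of
$\theta^2$ is $\partial_ya_{kk}$, which does not involve $q$. So
\begin{equation}\label{g}
\partial_yR(\theta,q)-\partial_yR(\theta,\tilde q)=g(\theta)
\end{equation}
is a polynomial of degree at most one. For $\theta\in\Theta$ it is
independent of $y$ by (\ref{tan}), and of the other variables by
(\ref{key}). Its coefficients are therefore constants, and
(\ref{g}) holds as an identity for all real $\theta$. As $r_k$ has
zero mean, in the interior of $\Theta$ one has
\begin{equation}\label{dr}
r_k(\theta,q)-r_k(\theta,\tilde q)=g(\theta)\,[y-m(\theta)].
\end{equation}
On the other hand, (\ref{marg}) reads
\begin{equation}
\nu\,r_k=(\partial_y+\theta)^2(\bar a_{kk}\,\nu)
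-(\partial_y+\theta)(\bar b_k\,\nu),
\end{equation}
where $\bar a_{kk}$ and $\bar b_k$ do not depend on $\theta$.
Integrating against a test function and comparing with (\ref{dr}),
one finds that
\begin{equation}\label{gm}
g(\theta)\,m(\theta)=P(\theta)
\end{equation}
for a polynomial $P$ of degree at most two. Site $k$ is influenced
by some site, so $g$ is nonzero for some pair $q,\tilde q$. There
are now two cases.

\emph{The Gaussian case: $m$ is a polynomial.} Then $\ln Z$ agrees
on an interval with a polynomial of degree at most three. By
Landau's theorem, a finite end point of the interval of
convergence of the Laplace transform of a positive function is a
singular point of the transform \cite{Wid}. So $Z$ converges, and
is the exponential of this polynomial, on all of $\R$. Since
$\ln Z$ is strictly convex, the degree is two. Hence $J=\R$, and
the $p^\theta$ are Gaussians with a common variance.

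\emph{The pole case: $m$ is not a polynomial.} Then $g$ has a real
zero $\theta_*$, with $P(\theta_*)\ne0$. The polynomials $\hat g$
and $\hat P$ of any other pair satisfy $\hat g\,P=g\,\hat P$, so
\begin{equation}\label{pole}
\hat g(\theta_*)=0\qquad\text{for every pair }q,\tilde q.
\end{equation}
Also, $J$ is unbounded. Otherwise $m$ would be analytic on $\R$,
and (\ref{gm}) would give $P(\theta_*)=0$.

\paragraph{Step 3. The noise strength $a_{jj}$ depends on no site
but $j$.}
Suppose that $\partial_ka_{jj}\ne0$ at some point at time $t_0$,
with $k\ne j$. Let $u(t,x_k)$ be $a_{jj}$ with the other variables
frozen at that point.

It is first shown that site $k$ has a probe of first order at
$t_0$. Take any probe $T$ of site $k$ at $t_0$, and let
$t\geq t_0$ and $p\in M_k(t)$. By (\ref{key}) and (\ref{tan}), the
expression $\partial_k\D_pR$ does not depend on the factor $p_j$.
It has the form (\ref{pj}), with $\partial_k\D_p\,a_{jj}$ as the
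coefficient of $p_j''/p_j$. By (b) at site $j$, this coefficient
vanishes. So $\D_p\,u$ does not depend on $x_k$. In other words,
every $p\in M_k(t)$ is an eigenfunction of
\begin{equation}
T_1=2\,A\,u'\,\partial_k+A\,u''+B\,u'.
\end{equation}
If the eigenvalue is not constant on $M_k(t_0)$, then $T_1$ is a
probe of first order. If it is a constant $c$, then (b) at site
$k$ gives, at $t_0$,
\begin{equation}
A\,u'=0,\qquad A\,u''+B\,u'=c.
\end{equation}
On the nonempty open set where $u'\ne0$ one has $A=0$, and so
$B\,u'=c$, with $c\ne0$ by (a). By continuity this set is also
closed in $I_k$. It is therefore all of $I_k$, and $T$ itself is
of first order.

Now apply step 2 to site $k$, and use its natural variable $y$.
This change of variable does not affect $a_{jj}$. By (\ref{g}),
$\partial_y^2R$ does not depend on $p_j$, so (b) gives
$\partial_y^2a_{jj}=0$. In the Gaussian case $a_{jj}$ is a
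nonnegative affine function of $y\in\R$, and so
$\partial_ya_{jj}=0$. In the pole case, (\ref{pole}) says that
$\partial_yR$, evaluated at $\theta=\theta_*$, does not depend on
$p_j$. The coefficient of $p_j''/p_j$ in it is $\partial_ya_{jj}$,
which again vanishes by (b). Both cases contradict the
supposition. Hence, at all times,
\begin{equation}\label{onsite}
\partial_ka_{jj}=0,\qquad k\ne j.
\end{equation}

\paragraph{Step 4. Every site is Gaussian.}
By (\ref{onsite}), the probes constructed in step 1 have $A=0$ at
all times. Fix $t_0$ and use the natural variables $y_k$ at all
sites. Then $\partial_kR$ is a polynomial in finitely many
parameters $\theta_i$, which by (C1) vary independently over
intervals. Its quadratic part is
\begin{equation}\label{quad}
\sum_{i,j}(\partial_ka_{ij})\,\theta_i\,\theta_j.
\end{equation}
At $t_0$, equation (\ref{tan}) for site $k$ becomes
\begin{equation}
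\partial_kR=\dot\lambda
-\dot B\,\Big(\theta_k+\frac{\nu_k'}{\nu_k}\Big)-\dot C.
\end{equation}
One more derivative removes $\dot\lambda$. So $\partial_k^2R$ has
no quadratic part, and every $a_{ij}$ is affine in $y_k$.

Suppose that site $k$ is in the pole case, so that the range of
$y_k$ is unbounded. For $j\ne k$, positivity of $a$ gives
\begin{equation}
a_{kj}^2\leq a_{kk}\,a_{jj}.
\end{equation}
By (\ref{onsite}), the right-hand side grows at most linearly in
$y_k$. The left-hand side is the square of an affine function of
$y_k$. Hence $\partial_ka_{kj}=0$. By (\ref{quad}), the
coefficient of $\theta_k$ in $\partial_kR$ then contains no
parameter of another site. So every polynomial $g$ in (\ref{g}) is
a constant, and by (\ref{pole}) it is zero. This is impossible,
since site $k$ is influenced by some site. Thus every site is in
the Gaussian case, at every time.

\paragraph{Step 5. The equation is linear.}
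Choose a solution in $\C$ starting at $t=0$, with factors $p_k^0$,
and put
\begin{equation}\label{y}
y_k(t,x_k):=\Phi^{-1}\left(\int_{\inf I_k}^{x_k}
p_k^0(t,\xi)\,\d\xi\right),
\end{equation}
where $\Phi$ is the standard normal distribution function. If
$M_k$ does not depend on $t$, use a fixed element of it instead.
The function $y_k$ and its $x_k$-derivatives are continuously
differentiable in $t$, which is enough for (\ref{change}) and
(\ref{key}). At each time $y_k$ is an affine function of the
natural variable. In terms of it, the elements of $M_k(t)$ are
Gaussians of unit variance, whose means $\theta_k$ fill an
interval.

In these variables $s_k=\theta_k-y_k$ and
$r_k=\dot\theta_k\,(y_k-\theta_k)$. So (\ref{key}) becomes
$\partial_kR=\dot\theta_k$, where
\begin{equation}\label{RG}
R=\sum_{i,j}a_{ij}\,(\theta_i-y_i)(\theta_j-y_j)-\sum_ia_{ii}
+\sum_i\beta_i\,(\theta_i-y_i)+\gamma.
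\end{equation}
Thus $\partial_l\partial_kR=0$ for all $k$ and $l$, identically in
the $\theta_i$. The terms of degree two in $\theta$ show that $a$
is affine in $y$. As it is positive semi-definite for all real
$y$, it does not depend on $y$. Then $\beta_i=-b_i$, and the terms
of degree one show that $b$ is affine, say $b=K\,y+h$. The terms
of degree zero give $K+K^{\mathrm{T}}+2\,a=0$. Finally,
\begin{equation}
\dot\theta_k=\partial_kR
=\big[-(2\,a+K^{\mathrm{T}})\,\theta+h\big]_k
=(K\,\theta+h)_k.
\end{equation}
This proves (\ref{OU}) and (\ref{lin}).

For the converse, a product of Gaussians of unit variance
satisfies
\begin{equation}
\langle(y_j-\theta_j)\,f\rangle=\langle\partial_jf\rangle
=\frac{\partial\langle f\rangle}{\partial\theta_j}.
\end{equation}
It follows that
\begin{equation}
\langle Lf\rangle=\sum_{i,j}(a_{ij}+K_{ij})\,
\langle\partial_i\partial_jf\rangle
+\sum_i(K\,\theta+h)_i\,
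\frac{\partial\langle f\rangle}{\partial\theta_i}.
\end{equation}
The first sum vanishes by (\ref{OU}), so (\ref{lin}) implies
(\ref{weak}). This completes the proof.

On a finite lattice these Gaussian states form a closure. On
$\mathbb{Z}^d$, with constant translation-invariant coefficients,
so do those for which $\theta_k$ grows at most exponentially. In
both cases $j$ influences $k$ exactly when $K_{kj}\ne0$.

\section{Simple examples}
The kinks of \cite{AK} were obtained by applying a mean-field
approximation to a reaction-diffusion drift. Its lattice version
is
\begin{equation}\label{RD}
b_k=x_{k+1}-2\,x_k+x_{k-1}+F(x_k),\qquad
k\in\mathbb{Z},\quad I_k=\R.
\end{equation}
Let the noise $a$ be arbitrary. Suppose that there is a closure in
which each $a_{kk}$ has a finite expectation, and in which the
mean of $x_k$ is not constant on any $M_k(t)$. \emph{Then $F$ is
affine, and $a$ does not depend on the field.}

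To see this, take two states that differ only at $k+1$, where
their means differ by $\delta\ne0$. If they had the same $r_k$,
then (\ref{marg}) would give $(\alpha\,p_k)''=\delta\,p_k'$, where
$\alpha$ is the difference of the two $\bar a_{kk}$. So
\begin{equation}
\alpha\,p_k=\delta\int_{-\infty}^{x_k}p_k(\xi)\,\d\xi
+c_1\,x_k+c_0.
\end{equation}
The left-hand side is integrable. The behavior at $-\infty$ forces
$c_1=c_0=0$, and that at $+\infty$ then forces $\delta=0$, a
contradiction. So $k+1$ influences $k$, and the closure is
coupled. By (\ref{change}) and (\ref{OU}), $a_{kk}\,(y_k')^2$ does
not depend on the field, and
\begin{equation}
\partial_ty_k+a_{kk}\,y_k''+b_k\,y_k'=\sum_jK_{kj}\,y_j+h_k.
\end{equation}
Differentiating with respect to $x_{k+1}$ gives
$y_k'(x_k)=K_{k,k+1}\,y_{k+1}'(x_{k+1})$. Each $y_k$ is therefore
affine in $x_k$, and the claim follows from (\ref{OU}). In
particular, no noise provides such a closure for the smooth
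bistable reaction terms of \cite{AK}.

Next consider any equation on $\mathbb{Z}$ with a coupled closure,
both being time-independent and translation-invariant, and with
finite means. A single function $y:I\to\R$ serves at all sites,
and
\begin{equation}
\langle x_k\rangle=\mu(\theta_k),\qquad
\mu(\theta):=\int x(\theta+\xi)\,\Phi'(\xi)\,\d\xi,
\end{equation}
where $x(\cdot)$ is the inverse of $y$. The function $\mu$ is
strictly increasing, and tends to the ends of $I$ if
$\theta\to\pm\infty$. The stationary members of the closure are
those that satisfy a finite recurrence,
\begin{equation}\label{rec}
\sum_nK_n\,\theta_{k+n}+h=0,\qquad K_n:=K_{0n},
\end{equation}
in which not all $K_n$ vanish. So every stationary profile is the
image under $\mu$ of a finite sum of exponentials with polynomial
coefficients.

It follows that \emph{no stationary kink in such a closure joins
two different interior points of $I$.} Indeed, if
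$\langle x_k\rangle$ has limits inside $I$ as $k\to\pm\infty$,
then $\theta_k$ has finite limits. The differences
$\theta_{k+1}-\theta_k$ solve the homogeneous form of (\ref{rec})
and tend to zero at both ends. The complex solutions with this
property form a finite-dimensional space, invariant under shifts.
If this space were nonzero it would contain an eigenvector $z^k$
of the shift, and no such sequence tends to zero at both ends. So
$\theta_k$ is constant. This restriction does not concern kinks
that are superpositions of product states, like the randomly
moving shocks of \cite{KJS}.

Kinks joining the ends of $I$ do exist. Take $I=(0,1)$ and
$x_k=\Phi(y_k)$. In the variables $y_k$, let
\begin{align}\label{model}
b_k=&\;y_{k+1}-(2+\omega)\,y_k+y_{k-1}
-\frac{v}{2}\,(y_{k+1}-y_{k-1}),\nonumber\\
a_{kk}=&\;2+\omega,\qquad a_{k,k\pm1}=-1,
\end{align}
with $\omega\geq0$ and the other $a_{ij}$ zero. This satisfies
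(\ref{OU}). In terms of $x$ it is a nonlinear nearest-neighbor
model with multiplicative noise, and
$\langle x_k\rangle=\Phi(\theta_k/\sqrt2)$. For $v=0$ and
$\omega=2\cosh\kappa-2$, with $\kappa>0$, equation (\ref{lin})
gives the exact stationary kinks
\begin{equation}
\langle x_k\rangle=\Phi\big[c\,\sinh\kappa(k-k_0)\big],\qquad
c>0,\quad k_0\in\R.
\end{equation}
For small $c$ this is a double kink, with a plateau at $1/2$ of
length about $(2/\kappa)\ln(1/c)$. For $\omega=0$ one obtains the
exact travelling kinks
\begin{equation}
\langle x_k\rangle=\Phi\big[c\,(k-k_0-v\,t)\big].
\end{equation}

The remaining examples concern the hypotheses of section 3. It is
necessary that the factors be densities: without noise, products
of delta functions are preserved by any drift.

A site that only influences, or is only influenced, need not be
Gaussian. For two real variables and $0<\epsilon\leq1$, take
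\begin{equation}
L=\partial_1^2+2\,\epsilon\,\partial_1\partial_2+\partial_2^2
+(2\,\sigma+x_1)\,\partial_1+2\,\epsilon\,\sigma\,\partial_2,
\qquad\sigma:=\frac{\Phi'(x_1)}{\Phi(x_1)}.
\end{equation}
This combines a drift of the type used by Bene\v{s} \cite{Ben}
with the cancellation behind the Brownian version of Burke's
theorem \cite{OY}. Using $\Phi''=-x_1\,\Phi'$, one checks that
$p_1\,p_2$ solves (\ref{FP}) if
\begin{equation}
p_1=-\theta\,e^{\theta x_1-\theta^2/2}\,\Phi(x_1),\qquad
\dot\theta=-\theta,\qquad
\dot p_2=p_2''+2\,\epsilon\,\theta\,p_2',
\end{equation}
with $\theta<0$. Letting $p_2$ run over the finite mixtures of
Gaussians gives a closure, in which site 1 influences site 2 and
not conversely. Neither $M_1$ nor $M_2$ is a family of Gaussians
in any variable.

The positivity of $a$ cannot be dropped either. For finitely many
variables $x_i>0$, and constants $c_{ij}\geq0$ and $\kappa>1$,
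take
\begin{equation}
L=\sum_{i,j}c_{ij}\,\Big(\partial_j+\frac{\kappa-1}{x_j}\Big)\,
x_i\,\partial_i,\qquad
p_i\propto x_i^{\kappa-1}\,e^{-w_ix_i}.
\end{equation}
Under the expectation, the bracket acts as multiplication by
$w_j$, and $x_i\,\partial_i$ acts as
$-w_i\,\partial/\partial w_i$. So (\ref{weak}) holds if
\begin{equation}
\dot w_i=-w_i\sum_jc_{ij}\,w_j,
\end{equation}
which is a Lotka-Volterra system. But
$a_{ij}=(c_{ij}\,x_i+c_{ji}\,x_j)/2$ is indefinite somewhere as
soon as an off-diagonal $c_{ij}$ is nonzero. Positivity of
probabilities, which limits the equation to second order
\cite{Paw}, is thus also what excludes this nonlinear mean-field
equation.

Finally, the proof uses (C1) throughout an interval of time.
Whether it is enough to impose (C1) initially, and to ask only
that the states stay uncorrelated afterwards, is not settled here.

\end{document}
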